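\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\ind}{\mathds{1}}
\newcommand{\E}{\mathcal E}
\newcommand{\cW}{c^{\mathrm W}}
\newcommand{\cT}{c^{\mathrm{TF}}}
\newcommand{\cD}{c^{\mathrm D}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\title{Sharp Ionization Bounds and Newtonian Capacity in Molecular Thomas--Fermi--Dirac--von Weizs\"acker Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the maximal excess charge of a molecule in Thomas--Fermi--Dirac--von Weizs\"acker theory. Let $Z$ be the total charge of $K$ nuclei, and let $\Cp(\Omega_1)$ be the Newtonian capacity of the union of the unit balls around them. We prove that the mass of a minimizer satisfies $N\leq Z+C\Cp(\Omega_1)$. Conversely, if all nuclear charges are at least one, then a minimizer exists for every $N\leq Z+c\Cp(\Omega_1)$. The constants $c,C>0$ do not depend on the number, charges or positions of the nuclei. Since $\Cp(\Omega_1)\leq K$, the upper bound contains the molecular ionization conjecture $N\leq Z+CK$ for this model. It lowers the order of the excess charge to $K/\log K$ for connected molecules of bounded bond length and to $K^{1/3}$ for compact clusters, and both orders are attained.
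\end{abstract}
\medskip
\noindent\textbf{Mathematics Subject Classification (2020).} 81V55, 35Q40, 49J10, 31B15.

\smallskip
\noindent\textbf{Keywords.} Thomas--Fermi--Dirac--von Weizs\"acker theory, ionization conjecture, Newtonian capacity, negative ions, maximum principle.

\section{Introduction and Main Results}

According to the ionization conjecture, $K$ nuclei of total charge $Z$ bind at most $Z+CK$ electrons, with a universal constant $C$. This prediction ignores the repulsion between excess electrons attached to different atoms. Classical electrostatics suggests a finer one. A molecule should accept charge, as a conductor does, until its potential reaches a fixed threshold, and so its maximal excess charge should be proportional to its capacity. We prove this two-sided law in a density functional model with exchange.

For the many-body Schr\"odinger operator, Lieb \cite{Lieb} proved that $N<2Z+K$. The bound $N\leq Z+CK$ was recently obtained by OpenAI \cite{OpenAI} for strictly bound systems whose nuclear charges are at least one.

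Among the approximate models, Thomas--Fermi (TF) theory has no negative ions (cf. \cite{LiebSimon}). Benguria and Lieb \cite{BL} proved $N\leq Z+CK$ in Thomas--Fermi--von Weizs\"acker (TFW) theory, and Benguria and Siedentop \cite{BS} obtained a bound of this form in the relativistic Engel--Dreizler model. Solovej \cite{SolovejHF} settled the atomic conjecture in Hartree--Fock theory. None of these molecular bounds takes the arrangement of the nuclei into account.

We work in Thomas--Fermi--Dirac--von Weizs\"acker (TFDW) theory, that is, with the problem
\begin{equation}\label{eq:inf}
I_V(N):=\inf\Big\{\E_V(\rho):\rho\geq0,\ \sqrt\rho\in H^1(\R^3),\ \int_{\R^3}\rho\,dx=N\Big\}
\end{equation}
for the functional
\begin{equation*}
\E_V(\rho):=\int_{\R^3}\Big(\cW|\nabla\sqrt\rho|^2+\cT\rho^{5/3}-\cD\rho^{4/3}-V\rho\Big)dx+D(\rho).
\end{equation*}
Here $\cW,\cT,\cD>0$ are fixed, $D(f):=\frac12\iint f(x)f(y)|x-y|^{-1}dx\,dy$, and
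\begin{equation*}
V(x):=\sum_{j=1}^K\frac{Z_j}{|x-R_j|},\qquad Z:=\sum_{j=1}^KZ_j,
\end{equation*}
with real charges $Z_j>0$ at distinct points $R_j\in\R^3$. A constant is called \emph{universal} if it depends only on $\cW,\cT,\cD$. We write
\begin{equation*}
d(x):=\min_j|x-R_j|,\qquad \Omega_r:=\{x\in\R^3:d(x)\leq r\},
\end{equation*}
and $U_\tau:=\tau*|\cdot|^{-1}$ for the Coulomb potential of a measure or function $\tau$. The capacity $\Cp(E)$ of a compact set $E$ is the supremum of the masses of positive measures $\tau$ on $E$ with $U_\tau\leq1$. A ball of radius $r$ has capacity $r$.

Minimizers of \eqref{eq:inf} exist for $N\leq Z$ by a theorem of Lions \cite{Lions}, and for $N$ slightly above $Z$ by a theorem of Le Bris \cite{LeBris}. Nonexistence for large $N$ is due to Lu and Otto \cite{LuOtto} when $V\equiv0$, and to Nam and Van Den Bosch \cite{NVdB} when $Z$ is small. Frank, Nam and Van Den Bosch \cite{FNV} proved $N\leq Z+C$ for atoms, and S.~Wu \cite{Wu} proved $N\leq Z+C(K)$ for molecules. The strongest molecular bound known to us is $N\leq Z+CK$, announced by Chen and Y.~Wu in the revised version of \cite{CW}. Our first theorem replaces $K$ by a capacity.

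\begin{theorem}\label{thm:upper}
There is a universal constant $C>0$ with the following property. For every $K\geq1$, all charges $Z_j>0$ and all positions $R_j$, if $I_V(N)$ has a minimizer, then
\begin{equation}\label{eq:upper}
N\leq Z+C\Cp(\Omega_1).
\end{equation}
\end{theorem}

Capacity is subadditive, so $\Cp(\Omega_1)\leq K$, and Theorem~\ref{thm:upper} implies the excess-charge bounds of \cite{CW,FNV,Wu}. Its proof does not use them, nor the iterated comparison with TF theory on which \cite{FNV,SolovejHF,Wu} rely. It has three steps.

First, the electrostatic potential $w=U_\rho-V$ is bounded above by a universal constant (Lemma~\ref{lem:BL}). This is a maximum principle argument of Benguria and Lieb \cite{BL} for TFW theory, which tolerates the Dirac term.

Second, a ball of radius $r$ whose double contains no nucleus carries mass at most $C(1+r^{-3})$ (Lemma~\ref{lem:mass}). We use the averaged plane cuts of \cite{FKN,FNV}, but we move the piece that has been cut out by a random vector of length $O(r)$ instead of sending it to infinity. By Newton's theorem, all distant charges then drop out of the energy comparison. Displacing a charge in this way goes back to an unpublished argument of Lieb for classical jellium; see also \cite{LRY}.

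Third, we bound a modification of $w$ by a multiple of the equilibrium potential of $\Omega_1$ (Proposition~\ref{prop:upper}). At a positive maximum of the difference, the repulsion from distant charges would be so strong that very little mass could stay near that point. This turns out to contradict the mean value property.

Our second theorem shows that \eqref{eq:upper} is optimal for \emph{every} arrangement of nuclei whose charges are bounded below.

\begin{theorem}\label{thm:lower}
For every $z>0$ there is $c_z>0$, depending only on $z,\cW,\cT,\cD$, with the following property. For every $K\geq1$, all charges $Z_j\geq z$ and all positions $R_j$, the problem $I_V(N)$ has a minimizer whenever
\begin{equation}\label{eq:lower}
0<N\leq Z+c_z\Cp(\Omega_1).
\end{equation}
\end{theorem}

Let $N_c$ be the supremum of the masses for which \eqref{eq:inf} has a minimizer. For $Z_j\geq1$, the two theorems give
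\begin{equation}\label{eq:twosided}
c\Cp(\Omega_1)\leq N_c-Z\leq C\Cp(\Omega_1)
\end{equation}
with universal constants. We abbreviate such a pair of bounds by $\asymp$. Even for $K=1$, we know of no earlier positive lower bound on $N_c-Z$ in this model that is uniform in $Z\geq1$.

If a minimizer fails to exist, a droplet of electrons escapes to infinity. To prove Theorem~\ref{thm:lower}, we bring this droplet back to a point at a large fixed distance from the nuclei. If there are electrons nearby, it gains energy by polarizing them. If there are almost none, the nearest nucleus is unscreened and the droplet gains energy by moving onto it. The gain has to be offset by $w$, and so an average of $w$ is bounded below on a surface enclosing the molecule.

The next theorem makes the bounds explicit in terms of $K$ and $\diam:=\max_{i,j}|R_i-R_j|$.

\begin{theorem}\label{thm:geometry}
The following statements hold with universal constants.
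\begin{enumerate}
\item[(i)] $N_c-Z\leq C\min\{K,1+\diam\}$.
\item[(ii)] If $b\geq1$ and the graph joining nuclei at distance at most $b$ is connected, then $N_c-Z\leq CbK/\log(K+1)$.
\item[(iii)] Let all $Z_j\geq1$. If $|R_i-R_j|\geq K$ for $i\neq j$, then $N_c-Z\asymp K$. If the nuclei form the set $\{1,\ldots,n\}^e\times\{0\}^{3-e}$, then $N_c-Z\asymp K/\log(K+1)$ for $e=1$, and $N_c-Z\asymp K^{1/e}$ for $e=2,3$.
\end{enumerate}
\end{theorem}

Thus the linear bound is sharp for widely separated atoms, whereas the excess charge per nucleus of a connected molecule with bounded bond length tends to zero as $K\to\infty$.

Finally, one may ask whether \eqref{eq:twosided} holds without a lower bound on the charges. The following quantitative form of \cite[Theorem~1]{NVdB} shows that it does not.

\begin{theorem}\label{thm:small}
If $Z(1+\diam)\leq1$, then $N_c\leq C$ for a universal constant $C$.
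\end{theorem}

Since $\Cp(\Omega_1)$ does not depend on the charges and can be arbitrarily large, $c_z$ must tend to zero with $z$. We do not determine the order of $N_c-Z$ uniformly in this limit, and we make no attempt to optimize the constants.

Section~\ref{sec:prelim} contains the localization estimates and the first two steps above. Section~\ref{sec:exterior} bounds the exterior potential from above and below. The four theorems are deduced in Section~\ref{sec:proofs}.

\section{Localization and Initial Potential Estimates}\label{sec:prelim}

The letters $C,c$ denote positive universal constants unless we say otherwise, and integrals without a domain are over $\R^3$. We call $f\geq0$ \emph{admissible} if $\sqrt f\in H^1(\R^3)$. Set
\begin{equation*}
\sigma:=\sum_jZ_j\delta_{R_j},\qquad P(t):=\cT t^{5/3}-\cD t^{4/3},\qquad [t]_+:=\max\{t,0\}.
\end{equation*}
In this section we also allow $V\equiv0$, with $d\equiv\infty$. By \cite[Lemma~5]{NVdB}, the function $I_V$ is continuous, nonpositive and decreasing, and
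\begin{equation}\label{eq:binding}
I_V(N)\leq I_V(M)+I_0(N-M)\quad\text{for }0\leq M\leq N.
\end{equation}

Let $\rho=u^2$ with $u\geq0$ be a minimizer of mass $N>0$, and define
\begin{equation*}
w:=U_\rho-V,\qquad m(x,r):=\int_{B(x,r)}\rho\,dy.
\end{equation*}
The Euler--Lagrange equation reads
\begin{equation}\label{eq:EL}
-\cW\Delta u+\big(P'(\rho)+w+\mu\big)u=0,\qquad \mu=-\frac1N\frac{d}{ds}\E_V(s\rho)\Big|_{s=1},
\end{equation}
and $\mu\geq0$ because $I_V$ is decreasing. The Hardy and Sobolev inequalities give $u\in H^2(\R^3)$. Hence $u$ is continuous and vanishes at infinity, and the same is true of $U_\rho$.

We use Harnack's inequality in the following form (cf. \cite{Stampacchia}). If $0\leq v\in H^1$ solves $-\Delta v+Qv=0$ in $B(y,2r)$, then $\sup_{B(y,r)}v\leq C'\inf_{B(y,r)}v$, where $C'$ depends only on $r$ and on an upper bound for $\|Q\|_{L^2(B(y,2r))}$. In particular $u>0$, and $u,w$ are smooth away from the nuclei.

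For bounded $\zeta\in H^1_{\rm loc}$ with $u\nabla\zeta\in L^2$, testing \eqref{eq:EL} with $\zeta^2u$ gives
\begin{equation}\label{eq:gs}
\cW\int|\nabla(\zeta u)|^2+\int\big(P'(\rho)+w+\mu\big)\zeta^2\rho=\cW\int|\nabla\zeta|^2\rho.
\end{equation}

We begin with the pointwise bound modeled on \cite{BL}.

\begin{lemma}\label{lem:BL}
There is a universal constant $C_1>0$ such that $w+\cT\rho^{2/3}\leq C_1$ in $\R^3$.
\end{lemma}

\begin{proof}
Put $G:=w+\cT u^{4/3}$. Away from the nuclei, $\Delta w=-4\pi\rho$ and $\Delta u^{4/3}\geq\frac43u^{1/3}\Delta u$. From \eqref{eq:EL} and $\mu\geq0$ we obtain, for a suitable $C_1>0$,
\begin{align*}
\Delta G&\geq\frac{4\cT}{3\cW}\rho^{2/3}\Big[G+\frac23\cT\rho^{2/3}-\Big(\frac43\cD+\frac{3\pi\cW}{\cT}\Big)\rho^{1/3}\Big]\\
&\geq\frac{4\cT}{3\cW}\rho^{2/3}(G-C_1).
\end{align*}
The function $G$ tends to $-\infty$ at the nuclei and to $0$ at infinity. If $\sup G>C_1$, it would therefore have a maximum at a point where $\Delta G>0$, which is impossible.
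\end{proof}

The function $P'$ vanishes at $0$, decreases to a finite minimum and then increases. Moreover, $P'(s+t)-P'(s)\leq\frac53\cT t^{2/3}$, and $P''$ is bounded above because $\cD>0$. Hence there is a universal $C_0$ such that, for $s,t\geq0$,
\begin{equation}\label{eq:p}
-C\leq P'(s+t)-P'(s)\leq p(t):=C_0\min\{t^{2/3},t^{3/4}\}.
\end{equation}

The next lemma bounds the cost of merging and of cutting. The cutting estimates are those of \cite[Lemma~6]{NVdB}.

\begin{lemma}\label{lem:cut}
For admissible $f_1,f_2$, we have
\begin{equation}\label{eq:merge}
\E_V(f_1+f_2)\leq\E_V(f_1)+\E_0(f_2)+\int\big(U_{f_1}-V+p(f_1)\big)f_2.
\end{equation}
Let $\alpha:\R^3\to[0,\pi/2]$ be Lipschitz, and set $\eta:=\cos\alpha$, $\chi:=\sin\alpha$ and $\mathcal R_\alpha(f):=(1+\Lip(\alpha)^2)\int_{\{0<\alpha<\pi/2\}}f$. Then for admissible $f$,
\begin{equation}\label{eq:split}
\E_V(\chi^2f)+\E_0(\eta^2f)+\int(U_{\chi^2f}-V)\eta^2f\leq\E_V(f)+C\mathcal R_\alpha(f).
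\end{equation}
In particular, the minimizer $\rho$ satisfies
\begin{equation}\label{eq:remove}
\int(U_{\chi^2\rho}-V)\eta^2\rho\leq C\mathcal R_\alpha(\rho).
\end{equation}
\end{lemma}

\begin{proof}
Integrating \eqref{eq:p} in $s$ gives $-Cb\leq P(a+b)-P(a)-P(b)\leq p(a)b$ for $a,b\geq0$, and the middle expression vanishes if $ab=0$. The upper bound, together with $|\nabla\sqrt{f_1+f_2}|^2\leq|\nabla\sqrt{f_1}|^2+|\nabla\sqrt{f_2}|^2$ (cf. \cite[Theorem~7.8]{LiebLoss}), yields \eqref{eq:merge}. The lower bound and the identity
\begin{equation*}
|\nabla(\chi\sqrt f)|^2+|\nabla(\eta\sqrt f)|^2=|\nabla\sqrt f|^2+|\nabla\alpha|^2f
\end{equation*}
yield \eqref{eq:split}. Finally, \eqref{eq:remove} follows from \eqref{eq:split} and \eqref{eq:binding}.
\end{proof}

All our cuts are built from $\vartheta(s):=\frac\pi2\min\{1,[s]_+\}$. For $t>0$ and $a,b\in\R$, we note that
\begin{equation}\label{eq:separate}
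\begin{gathered}
\eta(y)^2\chi(y')^2+\eta(y')^2\chi(y)^2\geq|\eta(y)^2-\eta(y')^2|,\\
\int_\R\Big|\cos^2\vartheta\Big(\frac{a-s}t\Big)-\cos^2\vartheta\Big(\frac{b-s}t\Big)\Big|ds=|a-b|.
\end{gathered}
\end{equation}
The identity holds because $\cos^2\vartheta$ decreases from $1$ to $0$.

For $r>0$, let $g_r$ be the probability density proportional to $[1-|x|^2/r^2]_+^6$, and set $Y_r:=|\cdot|^{-1}-U_{g_r}$. By Newton's theorem,
\begin{equation*}
Y_r(x)=\int_{|y|>|x|}g_r(y)\Big(\frac1{|x|}-\frac1{|y|}\Big)dy.
\end{equation*}
Restricting this integral to $|y|>(r+|x|)/2$ for the lower bound, we find
\begin{equation}\label{eq:Y}
c|x|^{-1}[1-|x|/r]_+^8\leq Y_r(x)\leq|x|^{-1}\ind_{\{|x|<r\}}.
\end{equation}
Averaging with $g_r$ lowers the Coulomb repulsion by enough to absorb the overlap term $p(f_1)$ in \eqref{eq:merge}.

\begin{lemma}\label{lem:smear}
For every admissible $f$ and every $r>0$, we have, away from the nuclei,
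\begin{equation}\label{eq:smear}
g_r*\big(U_f-V+p(f)\big)\leq U_f-V-\tfrac12Y_r*f+Y_r*\sigma+C\min\{r^{-4},r^{-6}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n\in\{2,3\}$, so that $p(t)\leq C_0t^{n/(n+1)}$. Young's inequality gives
\begin{equation*}
g_r\,p(t)\leq\tfrac12Y_r\,t+Cg_r(g_r/Y_r)^n\quad\text{in }B(0,r).
\end{equation*}
By \eqref{eq:Y}, $g_r/Y_r\leq Cr^{-2}(1-|x|/r)^{-2}$ there, and hence $\int g_r(g_r/Y_r)^n\leq Cr^{-2n}$. Thus $g_r*p(f)\leq\frac12Y_r*f+Cr^{-2n}$. It remains to add the identity $g_r*(U_f-V)=U_f-V-Y_r*f+Y_r*\sigma$.
\end{proof}

We can now prove the local mass bound. It requires no assumption on $N$ or on the nuclei outside the doubled ball.

\begin{lemma}\label{lem:mass}
If $r>0$ and $d(x)\geq2r$, then $m(x,r)\leq C(1+r^{-3})$.
\end{lemma}

\begin{proof}
Suppose first that $d(x)\geq8r$, and set $t:=\min\{1,r\}$. Choose $s\in[r,2r]$, $s'\in[-2r,r]$ and $\omega\in\Sph$ independently and uniformly, and write $\langle\cdot\rangle$ for the average. We apply Lemma~\ref{lem:cut} with
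\begin{equation*}
\alpha(y):=\vartheta\big(t^{-1}\max\{|y-x|-s,\ \omega\cdot(y-x)-s'\}\big).
\end{equation*}
Put $f_1:=\chi^2\rho$ and $f_2:=\eta^2\rho$. Then $f_2$ vanishes outside $B(x,3r)$. For each $a\in\R^3$, the function $f_1+f_2(\cdot-a)$ has mass $N$, so its energy is at least $\E_V(\rho)$. By \eqref{eq:merge} and \eqref{eq:split},
\begin{equation*}
\int(U_{f_1}-V)f_2\leq\int\big(U_{f_1}-V+p(f_1)\big)f_2(\cdot-a)+C\mathcal R_\alpha(\rho).
\end{equation*}
We integrate against $g_{4r}(a)\,da$ and use \eqref{eq:smear}. Since $Y_{4r}*\sigma=0$ on $B(x,3r)$, this gives
\begin{equation}\label{eq:move}
\int f_2\,(Y_{4r}*f_1)\leq Cr^{-4}m(x,3r)+C\mathcal R_\alpha(\rho).
\end{equation}

The set $\{0<\alpha<\pi/2\}$ lies in $B(x,3r)$ and contains any given point with probability at most $2t/r$. Hence $\langle\mathcal R_\alpha(\rho)\rangle\leq C(tr)^{-1}m(x,3r)$. On $B(x,r)$ we have $\alpha(y)=\vartheta((\omega\cdot(y-x)-s')/t)$, and this expression does not depend on $y\in B(x,r)$ when $s'\notin[-2r,r]$. Therefore \eqref{eq:separate} implies that for $y,y'\in B(x,r)$,
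\begin{equation*}
\big\langle\eta(y)^2\chi(y')^2+\eta(y')^2\chi(y)^2\big\rangle\geq\frac{\langle|\omega\cdot(y-y')|\rangle}{3r}=\frac{|y-y'|}{6r}.
\end{equation*}
For such points, $Y_{4r}(y-y')\geq c|y-y'|^{-1}$ by \eqref{eq:Y}. The average of the left side of \eqref{eq:move} is thus at least $cr^{-1}m(x,r)^2$, and we obtain
\begin{equation}\label{eq:square}
m(x,r)^2\leq C(1+r^{-3})\,m(x,3r)\quad\text{if }d(x)\geq8r.
\end{equation}

Now let $S$ be the supremum of $m(x,r)/(1+r^{-3})$ over all pairs with $d(x)\geq2r>0$. Clearly $S\leq N<\infty$. By \eqref{eq:square}, $m(y,r)\leq C\sqrt S(1+r^{-3})$ whenever $d(y)\geq8r$. If $d(x)\geq2r$, we can cover $B(x,r)$ by a bounded number of balls $B(y,r/8)$ with $y\in B(x,r)$, and their centers satisfy $d(y)\geq r$. Consequently $S\leq C\sqrt S$, which proves the lemma.
\end{proof}

For $V\equiv0$, letting $r\to\infty$ in Lemma~\ref{lem:mass} recovers the bound $N\leq C$ of \cite{LuOtto}.

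\section{The Exterior Electrostatic Potential}\label{sec:exterior}

We need some classical facts of potential theory (cf. \cite{Landkof}). As a finite union of closed balls, $\Omega_r$ has an equilibrium measure $\nu_r$ of mass $\Cp(\Omega_r)$, supported in $\{d=r\}$. Its potential $h_r:=U_{\nu_r}$ is continuous, harmonic outside $\Omega_r$, equal to $1$ on $\Omega_r$ and at most $1$ everywhere. Comparison with each of the functions $|x-R_j|^{-1}$ shows that
\begin{equation}\label{eq:h}
h_1\geq1/d\quad\text{in }\{d\geq1\}.
\end{equation}

Let $\rho$ be a minimizer. We modify $w$ by giving a large weight to nearby electrons. With $A:=10^6$ and $r(x):=d(x)/10$, define on $X:=\{d\geq20\}$
\begin{equation*}
W(x):=\int k(x,y)\rho(y)\,dy-V(x),\qquad
k(x,y):=\begin{cases}A/r(x),&|x-y|<r(x),\\ |x-y|^{-1},&|x-y|\geq r(x).\end{cases}
\end{equation*}

\begin{proposition}\label{prop:upper}
There is a universal constant $\Lambda>0$ such that $W\leq\Lambda h_1$ in $X$.
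\end{proposition}

\begin{proof}
The function $W$ is continuous on $X$ by dominated convergence. It tends to zero at infinity because $k(x,y)\leq A/r(x)$. By Lemmas~\ref{lem:BL} and \ref{lem:mass},
\begin{equation}\label{eq:Wbound}
W(x)\leq w(x)+A\,m(x,r(x))/r(x)\leq C\quad\text{in }X.
\end{equation}
Let $\Lambda$ be large, and suppose that $W-\Lambda h_1$ has a positive maximum $S$ on $X$, attained at $x_0$. By \eqref{eq:h} and \eqref{eq:Wbound}, we have $d(x_0)>30$ once $\Lambda$ is large enough. Write
\begin{equation*}
r:=r(x_0)>3,\quad B_s:=B(x_0,sr),\quad \bar m:=\int_{B_{7/2}}\rho,\quad H:=U_{\ind_{\R^3\setminus B_{7/2}}\rho}-V.
\end{equation*}
Then $B_3\subset X$, the functions $H$ and $h_1$ are harmonic in $B_{7/2}$, and $0<\bar m\leq C$ by Lemma~\ref{lem:mass}. The definition of $k$ gives
\begin{equation}\label{eq:center}
W(x_0)\leq H(x_0)+\frac{\bar m+A\,m(x_0,r)}r.
\end{equation}

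For $x\in B_3$ we have $0.7r\leq r(x)\leq1.3r$. If $y\notin B_{7/2}$, then $|x-y|\geq r/2$, and hence $k(x,y)\geq|x-y|^{-1}$. If $y\in B_{7/2}$, then $B_3\cap B(y,0.7r)$ contains a ball of radius $r/10$, so the mean of $k(\cdot,y)$ over $B_3$ is at least $30^{-3}A/(1.3r)\geq3/r$. It follows that
\begin{equation}\label{eq:mean}
W\geq H\ \text{ in }B_3,\qquad \frac1{|B_3|}\int_{B_3}W\geq H(x_0)+\frac{3\bar m}r.
\end{equation}

By \eqref{eq:mean}, the harmonic function $S+\Lambda h_1-H$ is nonnegative in $B_3$. Its value at $x_0$ is $W(x_0)-H(x_0)$, which is at most $C/r$ by \eqref{eq:center}. Harnack's inequality for harmonic functions bounds it by $C_2/r$ in $B_2$, with $C_2$ independent of $\Lambda$. Since $S>0$ and $h_1\geq1/(12r)$ in $B_2$, we get
\begin{equation*}
H\geq\frac{\Lambda/12-C_2}r\geq\frac\Lambda{24r}\quad\text{in }B_2,
\end{equation*}
provided that $\Lambda\geq24C_2$.

Apply \eqref{eq:remove} with $\alpha(y)=\vartheta(|y-x_0|-s)$, where $r\leq s\leq2r-1$. Here $\eta=1$ in $B_1$ and $\eta=0$ outside $B_2$. Thus $U_{\chi^2\rho}-V\geq H$, and
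\begin{equation*}
\frac\Lambda{24r}\,m(x_0,r)\leq C\int_{\{s<|y-x_0|<s+1\}}\rho.
\end{equation*}
Averaging in $s$ gives $\Lambda\,m(x_0,r)\leq C\bar m$. For large $\Lambda$ we therefore have $A\,m(x_0,r)\leq\bar m$. Now \eqref{eq:mean} and \eqref{eq:center} yield
\begin{equation*}
S\geq\frac1{|B_3|}\int_{B_3}(W-\Lambda h_1)\geq H(x_0)-\Lambda h_1(x_0)+\frac{3\bar m}r\geq S+\frac{\bar m}r,
\end{equation*}
a contradiction. All the conditions imposed on $\Lambda$ were universal, so the proposition follows.
\end{proof}

\subsection{Lower Bounds at the Binding Threshold}

In this subsection all $Z_j\geq z>0$, and constants may also depend on $z$. We assume that $\rho=u^2$ minimizes $I_V(N)$, that $\rho_0=u_0^2$ minimizes $I_0(M)$, and that
\begin{equation}\label{eq:threshold}
I_V(N+M)=I_V(N)+I_0(M),\qquad N,M>0.
\end{equation}
In other words, the molecule gains no energy by absorbing the droplet $\rho_0$. As before, $w$ and $\mu$ refer to $\rho$. Our aim is the following counterpart of Proposition~\ref{prop:upper}.

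\begin{proposition}\label{prop:lower}
There are constants $\ell\geq1$ and $c>0$, and a bounded probability density $\gamma$ supported in $\overline{B(0,\ell)}$, such that $\gamma*w\geq c$ on $\{d=\ell\}$.
\end{proposition}

We first collect some direct consequences of \eqref{eq:threshold}. The inequality $N\geq Z$ is the classical fact behind \cite{Lions}; a strict version appears in \cite[Lemma~7.1]{Gamow}.

\begin{lemma}\label{lem:basic}
We have $N\geq Z$. The Lagrange multiplier of $\rho_0$ equals $\mu$, and
\begin{equation}\label{eq:dropbounds}
\mu+M+\int\rho_0^{5/3}+D(\rho_0)\leq C.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:threshold} and \eqref{eq:merge}, $\int(w+p(\rho))\rho_0(\cdot-a)\geq0$ for all $a$. Integrate this against $rg_r(a)\,da$ and let $r\to\infty$. The functions $rU_{g_r}=U_{g_1}(\cdot/r)$ converge boundedly to $U_{g_1}(0)>0$, while $r\,g_r*p(\rho)\leq CN^{2/3}/r$ by H\"older's inequality. We obtain $M(N-Z)\geq0$.

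By \eqref{eq:binding} and \eqref{eq:threshold}, the function $s\mapsto\E_V((1-s/N)\rho)+\E_0((1+s/M)\rho_0)$ is minimal at $s=0$. Hence the two multipliers agree. Lemma~\ref{lem:mass} for $V\equiv0$ gives $M\leq C$. Finally, \eqref{eq:gs} for $\rho_0$ with $\zeta\equiv1$ and the bound $P'(t)\geq\cT t^{2/3}-C$ give $\cT\int\rho_0^{5/3}+2D(\rho_0)+\mu M\leq CM$.
\end{proof}

Next we prove a Harnack inequality that is uniform in the nuclear charges. The test function argument in its second half follows \cite{SolovejTFW}.

\begin{lemma}\label{lem:harnack}
There is a constant $0<r_0\leq1$ such that if $\rho(y)<1$, then $c\rho(y)\leq\rho\leq C\rho(y)$ in $B(y,r_0)$.
\end{lemma}

\begin{proof}
Set $\psi:=C_1-w$, $\kappa:=4\pi(\cT)^{-3/2}$ and $b_0:=(12/\kappa)^2$. By Lemma~\ref{lem:BL}, $\psi\geq\cT\rho^{2/3}$. Therefore $\Delta\psi=4\pi\rho\leq\kappa\psi^{3/2}$ away from the nuclei. We claim that for a sufficiently small constant $t\in(0,1]$,
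\begin{equation}\label{eq:heavy}
\sigma(B(y,t))>b_0t^{-3}\quad\Longrightarrow\quad u(y)\geq1.
\end{equation}

Assume the inequality on the left. Let $\varphi(x):=b_0|x|^{-1}(\sqrt{|x|}+\sqrt t)^{-6}$. For $s=|x|>0$,
\begin{equation*}
\Delta\varphi=\frac{3b_0}{2s^{5/2}(\sqrt s+\sqrt t)^7}+\frac{21b_0}{2s^2(\sqrt s+\sqrt t)^8}\geq\frac{12b_0}{s^{3/2}(\sqrt s+\sqrt t)^9}=\kappa\varphi^{3/2}.
\end{equation*}
By convexity, the function
\begin{equation*}
\Phi:=\sigma(B(y,t))^{-1}\sum_{R_j\in B(y,t)}Z_j\,\varphi(\cdot-R_j)
\end{equation*}
satisfies $\Delta\Phi\geq\kappa\Phi^{3/2}$ away from the nuclei. The difference $\Phi-\psi$ tends to $-\infty$ at each nucleus and to $-C_1$ at infinity, and its Laplacian is positive wherever it is positive. Hence $\psi\geq\Phi$, and in particular $\psi\geq ct^{-4}$ in $B(y,t)$. If $t$ is small, then \eqref{eq:EL} and $\mu\leq C$ imply that
\begin{equation*}
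-\Delta u\geq(ct^{-4}-C)u\geq2\pi^2t^{-2}u\quad\text{in }B(y,t)\cap\{u<1\}.
\end{equation*}
Let $v$ be the first Dirichlet eigenfunction of $B(y,t)$, normalized by $v(y)=\max v=1$. Its eigenvalue is $\pi^2t^{-2}$. The quotient $u/v$ attains its minimum $\lambda$ at an interior point $x_1$. If $\lambda<1$, then $u<1$ near $x_1$, and there $-\Delta(u-\lambda v)\geq\pi^2t^{-2}u>0$. Since $u-\lambda v$ has a minimum at $x_1$, this contradicts the strong minimum principle. Thus $u\geq v$, and \eqref{eq:heavy} follows.

Now let $\rho(y)<1$, so that $\sigma(B(y,t))\leq C$ by \eqref{eq:heavy}. Take $\zeta=u^{-1}\sqrt{g_{t/2}(x-\cdot)}$ in \eqref{eq:gs}. Since $P'\leq p$ by \eqref{eq:p}, we get $g_{t/2}*(w+p(\rho))(x)\geq-C$ for every $x$. By \eqref{eq:smear}, $0\leq\psi\leq C+Y_{t/2}*\sigma$. Hence $\|\psi\|_{L^2(B(y,t/2))}\leq C$. The potential in \eqref{eq:EL} is bounded in absolute value by $C(1+\psi)$, and Harnack's inequality gives the lemma with $r_0=t/4$.
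\end{proof}

Lemma~\ref{lem:harnack} lets us withdraw mass near a prescribed point at a controlled cost.

\begin{lemma}\label{lem:reservoir}
If $\rho(y)<1$, there is a probability density $n_y$ supported in $\overline{B(y,1)}$ such that for $0\leq q\leq c\rho(y)$, the function $\rho-qn_y$ is admissible and
\begin{equation}\label{eq:reservoir}
\E_V(\rho-qn_y)\leq\E_V(\rho)+\mu q+Cq^2/\rho(y).
\end{equation}
Moreover, $\mu\geq c$, and
\begin{equation}\label{eq:inflate}
\E_0((1+\tau)\rho_0)\leq\E_0(\rho_0)-\mu M\tau+C\tau^2\quad\text{for }0\leq\tau\leq1/2.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\leq\xi\leq1$ be Lipschitz and $|t|\leq1/2$. Subtract \eqref{eq:gs} with $\zeta\equiv1$ from \eqref{eq:gs} with $\zeta=\sqrt{1-t\xi}$, and expand $P$ by Taylor's formula, using $P''(s)\leq Cs^{-1/3}$. This gives
\begin{equation}\label{eq:second}
\begin{aligned}
\E_V((1-t\xi)\rho)\leq{}&\E_V(\rho)+\mu t\int\xi\rho\\
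&+Ct^2\Big(\int|\nabla\xi|^2\rho+\int\xi^2\rho^{5/3}+D(\xi\rho)\Big).
\end{aligned}
\end{equation}
The same inequality for $\rho_0$, with $\xi\equiv1$ and $t=-\tau$, yields \eqref{eq:inflate} by Lemma~\ref{lem:basic}. For $\xi(x)=[1-|x-y|/r_0]_+$, Lemma~\ref{lem:harnack} shows that $\int\xi\rho\geq c\rho(y)$ and that the last bracket in \eqref{eq:second} is at most $C\rho(y)$. Taking $n_y:=\xi\rho/\int\xi\rho$ and $t:=q/\int\xi\rho$ proves \eqref{eq:reservoir}.

To bound $\mu$ from below, we first show that
\begin{equation}\label{eq:withdraw}
I_V(N-q)\leq I_V(N)+\mu q+Cq^2\quad\text{for }0\leq q\leq c.
\end{equation}
If $\rho$ takes the value $1/2$, this follows from \eqref{eq:reservoir}. Otherwise $\rho<1/2$ everywhere. Then $\int\rho^{5/3}\leq N$, and $D(\rho)\leq C\|\rho\|_{6/5}^2\leq CN^{5/3}$ by the Hardy--Littlewood--Sobolev inequality. Since $N\geq Z\geq z$, \eqref{eq:second} with $\xi\equiv1$ and $t=q/N$ gives \eqref{eq:withdraw} in this case too.

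For $0<q\leq1$ we have $\E_0(qg_r)\leq Cqr^{-2}+Cq^2r^{-1}-cq^{4/3}r^{-1}$. Taking $r$ to be a large constant times $q^{-1/3}$, we see that $I_0(q)\leq-cq^{5/3}$ for small $q$. By \eqref{eq:binding} and \eqref{eq:withdraw}, $\mu\geq cq^{2/3}-Cq$. A small fixed $q$ now gives $\mu\geq c$.
\end{proof}

We next truncate the droplet and insert it into the molecule. The positive term in \eqref{eq:insert1} is the energy gained by polarization.

\begin{lemma}\label{lem:insert}
There are constants $L_0\geq2$ and $c_1,c,C>0$ such that for each $L\geq L_0$ the following holds. There is a bounded probability density $\gamma$ supported in $\overline{B(0,L)}$, with $\int_{B(0,1)}\gamma\geq c_1$, such that
\begin{equation}\label{eq:insert0}
\gamma*(w+p(\rho))\geq-CL^{-6}\quad\text{in }\R^3,
\end{equation}
and, whenever $d(a)\geq2L$ and $\rho(y)<1$,
\begin{equation}\label{eq:insert1}
(\gamma*w)(a)\geq\frac{c\rho(y)}{(L+|a-y|)^2}-CL^{-6}.
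\end{equation}
\end{lemma}

\begin{proof}
Since $\mu\geq c$ and $U_{\rho_0}\geq0$, the identity \eqref{eq:gs} for $\rho_0$ gives
\begin{equation}\label{eq:caccioppoli}
c\|\zeta u_0\|_{H^1}^2\leq\int|\nabla\zeta|^2\rho_0+\int\rho_0^{1/3}(\zeta u_0)^2.
\end{equation}
On each unit cube $Q$, the H\"older and Sobolev inequalities give $\int_Q\rho_0^{4/3}\leq C(\int_Q\rho_0)^{1/3}\|u_0\|_{H^1(Q)}^2$. Summing over a tiling of $\R^3$ and using \eqref{eq:caccioppoli} with $\zeta\equiv1$, we find a cube with $\int_Q\rho_0\geq c$. After translating $\rho_0$, we may assume that
\begin{equation}\label{eq:core}
M\geq\int_{B(0,1)}\rho_0\geq c.
\end{equation}

By the same two inequalities, there is a constant $\varepsilon>0$ such that the last term in \eqref{eq:caccioppoli} can be absorbed whenever $\int_{\{\zeta\neq0\}}\rho_0\leq\varepsilon$. For such $\zeta$,
\begin{equation}\label{eq:decay}
\int\zeta^2\rho_0\leq C\int|\nabla\zeta|^2\rho_0.
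\end{equation}
Divide $\{L/2<|x|<L\}$ into $\lceil M/\varepsilon\rceil\leq C$ concentric shells of equal width. One of them, $\Sigma_0$, carries mass at most $\varepsilon$. Let $\Sigma_i$ be the middle third of $\Sigma_{i-1}$ for $i=1,2,3$. We apply \eqref{eq:decay} with cutoffs that equal $1$ on $\Sigma_i$, vanish outside $\Sigma_{i-1}$ and have gradient at most $C/L$. This gives $\int_{\Sigma_3}\rho_0\leq CL^{-6}$.

If $L_0$ is large, $\Sigma_3$ contains a shell $\{s<|x|<s+1\}$. Take $\alpha(x)=\vartheta(|x|-s)$ in Lemma~\ref{lem:cut}, and set
\begin{equation*}
f:=\eta^2\rho_0,\qquad f':=\chi^2\rho_0,\qquad\gamma(x):=f(-x)\Big/\int f.
\end{equation*}
By \eqref{eq:dropbounds} and \eqref{eq:core}, $\int f\geq c$ and $\int_{B(0,1)}\gamma\geq c_1$.

Let $\rho(y)<1$ and $0\leq q\leq c\rho(y)$, with $c$ so small that \eqref{eq:reservoir} applies and $\tau:=q/M\leq1/2$. From \eqref{eq:split} with $V\equiv0$ and \eqref{eq:inflate}, we get
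\begin{equation}\label{eq:dropcost}
\E_0((1+\tau)f)+\E_0((1+\tau)f')\leq\E_0(\rho_0)-\mu q+Cq^2+CL^{-6}.
\end{equation}
For every $a\in\R^3$, \eqref{eq:threshold} and \eqref{eq:binding} imply that
\begin{equation*}
\E_V(\rho)+\E_0(\rho_0)\leq\E_V\big(\rho-qn_y+(1+\tau)f(\cdot-a)\big)+\E_0((1+\tau)f'),
\end{equation*}
because the masses on the right add up to $N+M$. We estimate the right side by \eqref{eq:merge}, \eqref{eq:reservoir} and \eqref{eq:dropcost}, using that $p$ is increasing. The two terms $\mu q$ cancel. After division by $(1+\tau)\int f\geq c$, we are left with
\begin{equation}\label{eq:insertq}
\gamma*(w+p(\rho))\geq q\,\gamma*U_{n_y}-Cq^2/\rho(y)-CL^{-6}\quad\text{in }\R^3.
\end{equation}
Points with $\rho(y)<1$ exist, so the choice $q=0$ proves \eqref{eq:insert0}.

Finally, convolve \eqref{eq:insertq} with $g_L$ and use \eqref{eq:smear}. If $d(a)\geq2L$, then $(\gamma*Y_L*\sigma)(a)=0$. The probability density $g_L*\gamma*n_y$ is supported in $\overline{B(y,2L+1)}$. Hence
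\begin{equation*}
(\gamma*w)(a)\geq\frac q{3(L+|a-y|)}-\frac{Cq^2}{\rho(y)}-CL^{-6}.
\end{equation*}
Taking $q$ to be a small constant times $\rho(y)/(L+|a-y|)$ gives \eqref{eq:insert1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We first fix a large constant $T\geq\max\{10,40C_1/(zc_1)\}$, and then a constant $L\geq L_0$ that is large in terms of $T$. Below, $c$ and $C$ do not depend on $T$ or $L$. Let $\gamma$ be given by Lemma~\ref{lem:insert} and set $\ell:=TL$.

Fix $a$ with $d(a)=\ell$ and a nucleus $R_j$ with $|a-R_j|=\ell$, and put $B:=B(a,3\ell)$. Lemma~\ref{lem:mass} gives $m(a,\ell/2)\leq C$. Hence $\inf_B\rho\leq C\ell^{-3}<L^{-3}$ if $T$ is large. By continuity, one of the following two cases occurs.

\smallskip
\emph{Case 1: $\rho(y)=L^{-3}$ for some $y\in B$.} For large $L$, \eqref{eq:insert1} gives
\begin{equation*}
(\gamma*w)(a)\geq cT^{-2}L^{-5}-CL^{-6}\geq\tfrac c2T^{-2}L^{-5}.
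\end{equation*}

\emph{Case 2: $\rho<L^{-3}$ in $B$.} Then $0\leq U_{\ind_B\rho}\leq CT^2/L$ everywhere. The continuous function
\begin{equation*}
v:=\gamma*(w-U_{\ind_B\rho})=\gamma*\big(U_{\ind_{\R^3\setminus B}\rho}-V\big)
\end{equation*}
is subharmonic in $B(a,3\ell-L)$ and harmonic in $B(a,\ell-L)$. By Lemma~\ref{lem:BL}, $v\leq\gamma*w\leq C_1$. With $\delta:=CT^2/L$ for a suitable $C$, we have
\begin{equation}\label{eq:vlower}
v\geq-\delta\ \text{ in }B(a,\ell-2L),\qquad v(R_j)\geq-\delta.
\end{equation}
The first bound follows from \eqref{eq:insert1}. The second follows from \eqref{eq:insert0}, since $p(\rho)\leq CL^{-2}$ in $B$.

Apply the classical Harnack inequality to $v+\delta$ in $B(a,\ell-2L)$. It gives
\begin{equation*}
v\leq\beta:=2T^2(v(a)+\delta)\quad\text{in }\overline{B(a,\ell-3L)},
\end{equation*}
where $\beta\geq0$. The maximum principle in the annulus $\ell-3L\leq|x-a|\leq2\ell$ then yields
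\begin{equation*}
v(x)\leq\beta+2C_1\Big(1-\frac{\ell-3L}{|x-a|}\Big)
\end{equation*}
in that annulus. In particular, $v\leq\beta+10C_1/T\leq\beta+zc_1/4$ on $\overline{B(R_j,2L)}$.

Since $Z_j\geq z$, the function $v+zU_\gamma(\cdot-R_j)$ is still subharmonic in $B(R_j,2L)$. We have $U_\gamma(0)\geq c_1$, and $U_\gamma\leq1/L$ on $\partial B(0,2L)$. Comparing the value at $R_j$ with the boundary values and using \eqref{eq:vlower}, we obtain
\begin{equation*}
-\delta+zc_1\leq\beta+\frac{zc_1}4+\frac zL.
\end{equation*}
For large $L$ this forces $\beta\geq zc_1/2$, and therefore
\begin{equation*}
(\gamma*w)(a)\geq v(a)\geq\frac{zc_1}{4T^2}-\delta\geq\frac{zc_1}{8T^2}.
\end{equation*}

In both cases the lower bound depends only on $z,\cW,\cT,\cD$, as required.
\end{proof}

\section{Proof of Theorems~\ref{thm:upper}--\ref{thm:small}}\label{sec:proofs}

The first two theorems follow by converting the potential bounds of Section~\ref{sec:exterior} into bounds on the total charge.

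\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $s>0$. For large $|x|$ we have $k(x,y)=|x-y|^{-1}$ for all $y\in B(0,s)$. Proposition~\ref{prop:upper} then gives
\begin{equation*}
\int_{B(0,s)}\frac{\rho(y)}{|x-y|}\,dy-V(x)\leq W(x)\leq\Lambda h_1(x).
\end{equation*}
Multiplying by $|x|$ and letting $|x|\to\infty$, we find $m(0,s)-Z\leq\Lambda\Cp(\Omega_1)$. The limit $s\to\infty$ gives \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $I_V(N_*)$ has no minimizer. We first reduce to \eqref{eq:threshold} by the usual splitting argument (cf. \cite{AAB,Lions}).

Let $u_n^2$, with $u_n\geq0$, be a minimizing sequence. Then $(u_n)$ is bounded in $H^1$, and along a subsequence $u_n\to u$ weakly in $H^1$ and almost everywhere. We have $\int Vu_n^2\to\int Vu^2$. The gradient term splits by weak convergence, and the local terms split by the Brezis--Lieb lemma. The Coulomb term splits because $u(u_n-u)\to0$ strongly and $(u_n-u)^2\to0$ weakly in $L^{6/5}$. With $\rho:=u^2$ and $N:=\int\rho$, we obtain
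\begin{equation*}
I_V(N_*)=\E_V(\rho)+\lim_{n\to\infty}\E_0\big((u_n-u)^2\big)\geq\E_V(\rho)+I_0(N_*-N).
\end{equation*}
By \eqref{eq:binding}, $\rho$ minimizes $I_V(N)$ and $I_V(N_*)=I_V(N)+I_0(N_*-N)$. In particular, $N<N_*$.

By \cite[Lemma~9(ii)]{NVdB}, we can write $N_*-N=\sum_iM_i$ in such a way that $I_0(N_*-N)=\sum_iI_0(M_i)$ and each $I_0(M_i)$ has a minimizer. Let $M$ be one of the positive $M_i$. Since $I_0$ is subadditive and continuous, we get
\begin{align*}
I_V(N)+I_0(M)+I_0(N_*-N-M)&\leq I_V(N_*)\\
&\leq I_V(N+M)+I_0(N_*-N-M).
\end{align*}
Together with \eqref{eq:binding}, this gives the equality in \eqref{eq:threshold}. We also have $N>0$, since a minimizer of $I_0(M)$, used as a trial function, shows that $I_V(M)<I_0(M)$.

Let $\ell$ and $\gamma$ be as in Proposition~\ref{prop:lower}, and call its positive lower bound $c_z$. The function $\tilde h(x):=\int\gamma(y)h_\ell(x+y)\,dy$ is at most $1$ everywhere and equals $1$ at every nucleus. By Fubini's theorem,
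\begin{equation*}
N-Z\geq\int\tilde h\rho-\sum_jZ_j\tilde h(R_j)=\int(\gamma*w)\,d\nu_\ell\geq c_z\Cp(\Omega_\ell)\geq c_z\Cp(\Omega_1).
\end{equation*}
Since $N_*>N$, the mass $N_*$ lies outside the range \eqref{eq:lower}. This proves the theorem.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:geometry} and \ref{thm:small}}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
By Theorems~\ref{thm:upper} and \ref{thm:lower}, it suffices to estimate $\Cp(\Omega_1)$. Part (i) follows from subadditivity and the inclusion $\Omega_1\subset\overline{B(R_1,1+\diam)}$.

For (ii), let $x\in\overline{B(R_i,1)}$ and $1\leq l\leq K$. By connectedness, at least $l$ nuclei lie within distance $(l-1)b$ of $R_i$, and hence within distance $lb$ of $x$. Thus $\sum_j|x-R_j|^{-1}\geq b^{-1}\log(K+1)$ on $\Omega_1$. Integrating against $\nu_1$ gives
\begin{equation*}
b^{-1}\log(K+1)\Cp(\Omega_1)\leq\sum_jh_1(R_j)=K.
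\end{equation*}

The upper bounds in (iii) follow from (i) and (ii). For the lower bounds, spread a unit charge uniformly over each sphere $\partial B(R_j,1)$. The resulting potential is
\begin{equation*}
F(x)=\sum_j\min\{1,|x-R_j|^{-1}\}=\int_1^\infty\#\{j:|x-R_j|\leq s\}\,\frac{ds}{s^2},
\end{equation*}
and $\Cp(\Omega_1)\geq K/\sup F$. If the mutual distances are at least $K$, then all nuclei but one are at distance at least $K/2$ from $x$, so that $F\leq3$. For the lattice sets we have $K=n^e$, and the counting function is at most $\min\{Cs^e,K\}$. Hence $F\leq C\log(n+1)$ for $e=1$, and $F\leq Cn^{e-1}$ for $e=2,3$. This gives the stated orders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\rho$ be a minimizer of mass $N$, and translate so that $R_1=0$. Take $\alpha(x)=\vartheta(\omega\cdot x-s)$ with $\omega\in\Sph$ and $s\in\R$. Applying \eqref{eq:remove} to both $\alpha$ and $\pi/2-\alpha$, we get
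\begin{equation*}
\int U_{\chi^2\rho}\,\eta^2\rho\leq\min\Big\{\int V\chi^2\rho,\int V\eta^2\rho\Big\}+C\int_{\{s<\omega\cdot x<s+1\}}\rho.
\end{equation*}
We integrate over $s$ and average over $\omega$. By \eqref{eq:separate}, the left side becomes at least $N^2/4$. On the right we use
\begin{equation*}
\int_0^\infty\chi(x)^2ds+\int_{-\infty}^0\eta(x)^2ds\leq1+|x|,\qquad(1+|x|)V\leq Z+(1+\diam)V.
\end{equation*}
Since $Z\leq1$, we arrive at
\begin{equation*}
N^2/4\leq CN+(1+\diam)\int V\rho.
\end{equation*}
Hardy's inequality gives $\int V\rho\leq2Z\sqrt N\|\nabla u\|_2$. Combined with $\E_V(\rho)\leq0$ and $P(t)\geq-Ct$, it shows that $\|\nabla u\|_2\leq C\sqrt N$, and so $\int V\rho\leq CZN$. The assumption $Z(1+\diam)\leq1$ now gives $N\leq C$.
\end{proof}

\end{document}
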